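# One row and one column: a short proof of the geometric characterization of the finitary special linear and unitary Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuypers and Oostendorp characterized the finitary special linear and special unitary Lie algebras by their extremal geometries. We give a short elementary proof of both characterizations, uniform in the dimension and the characteristic. Two opposite maximal singular subspaces generate the Lie algebra, and a single identity determines its multiplication. The unitary case follows by choosing the two subspaces to be Galois conjugate.

## 1. Introduction

A nonzero element $x$ of a Lie algebra $L$ over a field $k$ is *extremal* if there is a map $g_x:L\to k$ such that, for all $y,z\in L$,

$$[x,[x,y]]=2g_x(y)x,$$

$$[[x,y],[x,z]]=g_x([y,z])x+g_x(z)[x,y]-g_x(y)[x,z]. \tag{1}$$

The other Premet identity, often included in the definition, follows from these two by the Jacobi identity. If $g_x=0$ is a possible choice, we make that choice; otherwise $x$ is called *pure*.

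A subspace of $L$ is *singular* if its nonzero elements are extremal and commute pairwise. The points and lines of the *extremal geometry* $\Gamma(L)$ are the singular subspaces of dimensions 1 and 2.

Let $V$ be a vector space over a field $F$. Let $\Pi\subseteq V^*$ be a *total* subspace, meaning that $\mathrm{Ann}_V(\Pi)=0$. A *hyperplane* will always mean the kernel of a nonzero element of $\Pi$. The points of the geometry $\Gamma(V,\Pi)$ are the *flags* $(p,H)$, where $p$ is a point of $\mathbb P(V)$ lying in the hyperplane $H$. Its lines are of two kinds:

- $H$ is fixed and $p$ runs over a projective line in $H$;
- $p$ is fixed and $H$ runs over the pencil determined by two hyperplanes through $p$.

We regard $v\otimes\phi\in V\otimes\Pi$ as the operator $w\mapsto\phi(w)v$. The operators $v\otimes\phi$ with $\phi(v)=0$ generate the Lie algebra $\mathfrak{fsl}(V,\Pi)$. For a nondegenerate Hermitian or skew-Hermitian form $h$ on $V$, the Lie algebra $\mathfrak{fsu}(V,h)$ consists of the traceless finite-rank operators $s$ with $h(sv,w)+h(v,sw)=0$ for all $v,w$. A prefix $\mathfrak p$ denotes the quotient by the centre.

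We prove the two main theorems of Cuypers and Oostendorp [CO, Theorems 1.1 and 1.3].

**Theorem A.** *Let $\dim V\ge3$ and let $\Pi\subseteq V^*$ be total. Let $L$ be a simple Lie algebra over a field $k$, generated by pure extremal elements, with $\Gamma(L)\cong\Gamma(V,\Pi)$. Then*
$$L\cong\mathfrak{pfsl}(V,\Pi).$$
*The isomorphism is semilinear with respect to a field isomorphism $k\to F$. If $k=F$ and $\Pi=V^*$ (the latter is automatic when $\dim V<\infty$), it can be chosen linear.*

**Theorem B.** *Let $\mathfrak g$ be a simple Lie algebra over a field $k_0$, generated by pure extremal elements, such that $\Gamma(\mathfrak g)$ has no lines. Let $k/k_0$ be a quadratic Galois extension. Suppose that $\Gamma(\mathfrak g\otimes_{k_0}k)\cong\Gamma(V,\Pi)$, where $V$ is a $k$-space of dimension at least 3 and $\Pi$ is total. Then $\mathfrak g\cong\mathfrak{pfsu}(V,h)$ over $k_0$, for some nondegenerate trace-valued skew-Hermitian form $h$ on $V$.*

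Here *trace-valued* means that each $h(v,v)$ has the form $\mu-\bar\mu$, where the bar denotes Galois conjugation.

These statements make explicit two points that [CO] leaves implicit, and both are necessary. First, in Theorem A one cannot prescribe the identification of the ground fields for general $\Pi$; the appendix gives a counterexample. Second, Theorem B needs $\dim V\ge3$, which the proof in [CO] also uses. For $\dim V=2$ the geometry $\Gamma(V,\Pi)$ is just a set, and $\mathfrak{sp}_4(\mathbb R)$ would be a counterexample.

### Previous proofs

The finite-dimensional case of Theorem A is due to Roberts [R] and to Cuypers, Roberts and Shpectorov [CRS], who treat all simply laced types. The proof in [CRS] uses the root filtration spaces of Cohen and Ivanyos [CI]. It extracts a Chevalley spanning set from an apartment of a building and normalizes the structure constants. It then uses the Moufang property to show that this set spans $L$.

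The proof in [CO] applies a variant of that theorem to finite-dimensional subalgebras, and glues the resulting isomorphisms along a local system. For Theorem B it also uses the representation of polarities by sesquilinear forms, and a theorem that unitary Lie algebras are spanned by transvections.

I know of no other proof of the full theorems. The embedding method of Cuypers and Fleischmann [CF] requires an absolutely universal embedding, which these geometries generally lack [P]. De Medts and Meulewaeter [DM] study a wider class of algebras by means of $5\times5$-gradings.

### What is new

The contribution is the proof. It treats finite and infinite dimension at once and does not assume the finite-dimensional theorem. It uses no buildings, root filtration spaces, Chevalley bases or direct limits. The Hermitian form is given by a formula, so the results on polarities and unitary transvections are not needed either.

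Some ingredients are familiar. Lemmas 1 and 2 are type $A$ versions of facts in [CI] and [CRS], proved here directly. The algebra in Section 4 is the Tits–Kantor–Koecher construction for row and column vectors, though no Jordan theory is used.

## 2. Preliminaries

The proofs of Theorems A and B quote only the following three facts. The first two are also restated in [DM, §1.1].

**(F1)** [CI, Lemmas 15 and 16]. For an extremal element $x$, the map $g_x$ is uniquely determined under the convention above, and
$$\exp(x):y\mapsto y+[x,y]+g_x(y)x$$
is an automorphism of $L$. We put $\exp(0)=1$.

**(F2)** [CI, Proposition 20]. If $L$ is generated by extremal elements, then it is spanned by them. There is then a symmetric bilinear form $g$ on $L$, the *extremal form*, with $g(x,\cdot)=g_x$ for all extremal $x$. It satisfies $g([u,v],w)=g(u,[v,w])$ for all $u,v,w\in L$.

**(F3)** *Fundamental theorem of projective geometry* [B, Chapter III]. Let $W$ and $V$ be vector spaces of dimension at least 3, possibly infinite. A bijection $\mathbb P(W)\to\mathbb P(V)$ that maps lines onto lines is induced by a semilinear bijection $W\to V$.

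In Sections 2–5 we assume the following.

> **(H)** $L$ is generated by extremal elements, its centre is zero, and $g$ is nondegenerate. The geometry $\Gamma(L)$ is identified with $\Gamma(V,\Pi)$, where $\dim V\ge3$ and $\Pi$ is total.

This holds in Theorem A, because the radical of $g$ is an ideal containing no pure extremal element.

For extremal $x$ and $y$ we have

$$[x,y]=0\quad\Longrightarrow\quad g(x,y)=0\ \text{ and }\ \exp(x)y=y. \tag{2}$$

Indeed, if $[x,y]=0$, then (1) and invariance of $g$ give $g(x,y)[x,z]=0$ for all $z$, and $x$ is not central. In particular $g(y,y)=0$. Invariance also gives $g(y,[x,y])=0$, so

$$g(y,\exp(x)y)=g(x,y)^2. \tag{3}$$

Since $\Pi$ is total, it restricts onto the full dual of each finite-dimensional subspace of $V$. Thus, given such a subspace and a point outside it, some hyperplane contains the subspace but not the point. In particular, two distinct points $p,q$ lie in a common hyperplane, and the line $pq$ is the intersection of all such hyperplanes.

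## 3. Rows and columns

Write $L_{p,H}$ for the 1-dimensional subspace of $L$ corresponding to the flag $(p,H)$. Two flags are collinear exactly when they share their point or their hyperplane. Hence a set of pairwise collinear flags has a common point or a common hyperplane. The maximal singular subspaces of $L$ are therefore the *rows* and *columns*

$$R_p=\bigcup_{H\ni p}L_{p,H},\qquad C_H=\bigcup_{p\in H}L_{p,H}.$$

Each has dimension at least 2. Two distinct ones have nonzero intersection exactly when they are $R_p$ and $C_H$ with $p\in H$.

This intersection graph is connected and bipartite. So an automorphism of $L$ that stabilizes one row permutes the rows and permutes the columns. It then acts on points and hyperplanes preserving incidence, and hence induces a collineation of $\mathbb P(V)$.

**Lemma 1.** *Let $0\ne x\in L_{p,H}$. Then $\exp(x)$ induces a collineation that fixes all points of $H$ and all hyperplanes through $p$. It sends each point $q\notin H$ to a point of $pq\setminus\{p,q\}$.*

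*Proof.* By (2), $\exp(x)$ fixes every vector of $R_p$ and of $C_H$. This proves the first assertion, and shows that all lines through $p$ are stable. It remains to show that no point $q\notin H$ is fixed.

Suppose that $q$ is fixed. Every line through $q$ meets $H$, so it is stable. Each point $r\notin pq$ is then fixed, being $pr\cap qr$. Repeating the argument with a point outside $H\cup pq$ in place of $q$, we see that all points are fixed, and hence all flags. By (3), $g(x,y)=0$ for all extremal $y$. This contradicts nondegeneracy. ∎

**Lemma 2.** *Let $0\neq x\in L_{p,H}$ and $0\ne y\in L_{q,J}$.*

(a) *$g(x,y)=0$ if and only if $p\in J$ or $q\in H$.*

(b) *If $p\in J$ and $q\notin H$, then $[x,y]$ spans $L_{p,J}$.*

(c) *If $q\notin H$, then $\{\exp(tx)q:t\in k\}=pq\setminus\{p\}$.*

*Proof.* Put $y'=\exp(x)y$ and $q'=\exp(x)q$, so that $y'\in R_{q'}$.

(a) If $p\in J$ or $q\in H$, then $y$ and $y'$ lie in a common column or row, by Lemma 1. So $g(x,y)^2=g(y,y')=0$.

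Otherwise $pq$ meets $J$ only in $q$, and $q'\neq q$, so $q'\notin J$. By Lemma 1, $\exp(y)$ moves $q'$, and hence moves $y'$. By (2), $[y,y']\ne0$. But $g(x,y)=0$ would give $[y,y']=[y,[x,y]]=-2g(x,y)y=0$.

(b) Let $z$ span $L_{p,J}$. The flags $(r,J)$ with $r\in pq$ form the extremal line $ky+kz$. By (a) and Lemma 1, $y'=y+[x,y]$ lies on this line and is not in $ky$. So $[x,y]=\alpha y+\beta z$ with $\beta\ne0$. Now $0=[x,[x,y]]=\alpha[x,y]$ gives $\alpha=0$.

(c) The claim does not involve $J$, so we may choose $J$ through both $p$ and $q$. By (a) and (b), the vectors $\exp(tx)y=y+t[x,y]$ represent all points of $ky+kz$ other than $kz$. ∎

**Lemma 3.** *If $x,x'$ lie in a common row or column, then*

$$[x',[x,z]]=g(x',z)x+g(x,z)x'\qquad(z\in L), \tag{4}$$

*and $\exp(x')\exp(x)=\exp(x+x')$.*

*Proof.* If $x,x'$ are linearly dependent, (4) follows from the definition of an extremal element. Otherwise, Lemma 2(a,b) lets us write $x'=[x,u]$ with $g(x,u)=0$:

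- if $x\in L_{p,H}$ and $x'\in L_{p,J}$, choose a point $q$ of $J$ outside $H$, and a suitable $u\in L_{q,J}$;
- if $x\in L_{q,J}$ and $x'\in L_{p,J}$, choose $H$ containing $p$ but not $q$, and a suitable $u\in L_{p,H}$.

Now (4) is (1) with $y=u$, since $g(x,[u,z])=g(x',z)$.

Finally, $\exp(x')x=x$ and $g(x',[x,z])=0$. Hence
$$\exp(x')\exp(x)z=z+[x+x',z]+[x',[x,z]]+g(x,z)x+g(x',z)x',$$
which equals $\exp(x+x')z$ by (4). ∎

## 4. One row and one column determine the algebra

Fix any point $p$ and hyperplane $H$ with $p\notin H$, and put
$$A=R_p,\qquad B=C_H.$$
For nonzero $a\in L_{p,J}$ and $b\in L_{q,H}$, Lemma 2(a) says that

$$g(a,b)=0\iff q\in J. \tag{5}$$

So $g$ pairs $A$ and $B$ nondegenerately.

Form the vector space $W=ke\oplus B$, where $e$ is a new basis vector. Define functionals $\varepsilon$ and $a^\vee$, for $a\in A$, by
$$\varepsilon(te+b)=t,\qquad a^\vee(te+b)=-g(a,b).$$
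Let $W'=k\varepsilon\oplus A^\vee\subseteq W^*$, and let $\mathfrak s$ be the Lie algebra of traceless operators in $W\otimes W'$. Put
$$\hat a=e\otimes a^\vee,\qquad \hat b=b\otimes\varepsilon.$$

In block matrices, $\hat A$ and $\hat B$ are the off-diagonal parts of the first row and the first column. Let $\mathfrak s_0$ be the block-diagonal part of $\mathfrak s$, so that
$$\mathfrak s=\hat A\oplus\mathfrak s_0\oplus\hat B.$$
Since $[\hat b,\hat a]=b\otimes a^\vee+g(a,b)\,e\otimes\varepsilon$, the map

$$B\otimes A\to\mathfrak s_0,\qquad b\otimes a\mapsto[\hat b,\hat a] \tag{6}$$

is a linear bijection. In particular $\hat A$ and $\hat B$ generate $\mathfrak s$, and so $\mathfrak s=\mathfrak{fsl}(W,W')$.

**Proposition 4.** *There is a surjective $k$-linear Lie homomorphism $\Phi:\mathfrak s\to L$ with $\Phi\hat a=a$ and $\Phi\hat b=b$. Its kernel is the centre of $\mathfrak s$.*

*Proof.* By (6), the rules $\hat a\mapsto a$, $\hat b\mapsto b$ and $[\hat b,\hat a]\mapsto[b,a]$ define a linear map $\Phi$.

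*Homomorphism.* We have $\hat a\hat a'=\hat b\hat b'=0$, $\ \hat a\hat b\hat a'=-g(a,b)\hat a'$ and $\hat b'\hat a\hat b=-g(a,b)\hat b'$. Hence
$$[\hat a',[\hat a,\hat b]]=g(a',b)\hat a+g(a,b)\hat a',\qquad
[\hat b',[\hat b,\hat a]]=g(b',a)\hat b+g(b,a)\hat b'.$$
By (4), the same formulas hold in $L$ without hats, and also $[A,A]=[B,B]=0$. Thus $\Phi[s,t]=[\Phi s,\Phi t]$ for all $s\in\hat A\cup\hat B$ and $t\in\mathfrak s$. By the Jacobi identity, the elements $s$ satisfying this equation for all $t$ form a subalgebra. So the equation holds for all $s\in\mathfrak s$.

*Surjectivity.* The image $M$ is a subalgebra containing $A$ and $B$, so it is stable under $\exp(b)$ for all $b\in B$. Every line through $p$ meets $H$. Lemma 2(c) therefore shows that

$$\text{every point outside }H\text{ is }\exp(b)p\text{ for some }b\in B. \tag{7}$$

Hence $M$ contains $R_r$ for all $r\notin H$.

Now let $(q,J)$ be a flag with $q\in H$. If $J=H$, then $L_{q,J}\subseteq B$. Otherwise choose a line $\ell$ through $q$ that lies in $J$ but not in $H$. On the extremal line $\{L_{r,J}:r\in\ell\}$, all points with $r\ne q$ lie in $M$. There are at least two of them, so $L_{q,J}\subseteq M$ as well. Thus $M=L$.

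*Kernel.* Suppose that $\Phi(\hat a+s_0+\hat b)=0$, with $s_0\in\mathfrak s_0$. Since $g(A,A)=0$ and $g(A,[A,B])=0$, pairing with $A$ gives $g(A,b)=0$. So $b=0$, and likewise $a=0$. Therefore $\ker\Phi\subseteq\mathfrak s_0$, and
$$[\ker\Phi,\hat A+\hat B]\subseteq\ker\Phi\cap(\hat A+\hat B)=0.$$
So $\ker\Phi$ is central. Conversely, $\Phi$ maps the centre of $\mathfrak s$ into the centre of $L$, which is zero. ∎

## 5. Proof of Theorem A

By Proposition 4, $L\cong\mathfrak{pfsl}(W,W')$. It remains to identify $(W,W')$ with $(V,\Pi)$.

For $0\ne b\in B$, let $q_b$ be the point with $b\in L_{q_b,H}$. Define $\kappa:\mathbb P(W)\to\mathbb P(V)$ by
$$\kappa\langle b\rangle=q_b,\qquad \kappa\langle e+b\rangle=\exp(b)p.$$

The first formula is a bijection $\mathbb P(B)\to\mathbb P(H)$ that maps lines onto lines, by the definition of $\Gamma(V,\Pi)$. The second maps onto the complement of $\mathbb P(H)$, by (7). It is also injective: if $\exp(b)p=\exp(b')p$, then $\exp(b-b')$ fixes $p$ by Lemma 3, so $b=b'$ by Lemma 1.

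A line not contained in $\mathbb P(B)$ consists of a point $\langle b\rangle$ and the points $\langle e+b_0+tb\rangle$, $t\in k$, for some $b_0\in B$. By Lemmas 3 and 2(c), $\kappa$ maps it onto the line through $q_b$ and $\exp(b_0)p$.

By (F3), $\kappa$ is induced by a bijection $T:W\to V$ that is semilinear for some field isomorphism $\tau:k\to F$. By construction and (5),
$$T^{-1}H=\ker\varepsilon,\qquad T^{-1}J=ke\oplus T^{-1}(J\cap H)=\ker a^\vee\quad(0\ne a\in L_{p,J}).$$
The space $\Pi$ is spanned by a functional with kernel $H$ together with its elements vanishing on $p$. A functional is determined up to a scalar by its kernel. Hence $\phi\mapsto\tau^{-1}\circ\phi\circ T$ maps $\Pi$ onto $W'$. Conjugation by $T$ is therefore a $\tau$-semilinear isomorphism $\mathfrak{fsl}(W,W')\to\mathfrak{fsl}(V,\Pi)$.

If $k=F$ and $\Pi=V^*$, then $W'=W^*$ and $\dim W=\dim V$. In that case we may conjugate by any linear bijection $W\to V$ instead. ∎

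## 6. Proof of Theorem B

Put $L=\mathfrak g\otimes_{k_0}k$. Pure extremal elements of $\mathfrak g$ remain pure and extremal in $L$, and they generate $L$. By (F1) and (F2), the extremal form of $L$ is the bilinear extension of that of $\mathfrak g$. Nondegeneracy and triviality of the centre survive extension of scalars, so $L$ satisfies (H). Conversely, an element of $\mathfrak g$ that is extremal in $L$ is extremal in $\mathfrak g$, since $g(\mathfrak g,\mathfrak g)\subseteq k_0$.

Let $\sigma$ be the conjugate-linear involution of $L$ fixing $\mathfrak g$. It permutes the maximal singular subspaces. It satisfies $g(\sigma u,\sigma v)=\overline{g(u,v)}$ and $\sigma\exp(x)\sigma=\exp(\sigma x)$.

Fix $\lambda\in k\setminus k_0$. Any $k$-space $X$ with a conjugate-linear involution decomposes as $X_0\oplus\lambda X_0$, where $X_0$ is the space of fixed vectors.

**A conjugate row and column.** Choose extremal $x,y\in\mathfrak g$ with $g(x,y)\ne0$, say $x\in L_{p,H}$ and $y\in L_{q,J}$. By Lemma 2(a), $p\notin J$ and $q\notin H$.

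The only maximal singular subspaces containing $y$ are $R_q$ and $C_J$. If $\sigma R_q=R_q$, then $R_q\cap\mathfrak g$ would be a singular subspace of $\mathfrak g$ of dimension at least 2. As $\Gamma(\mathfrak g)$ has no lines, it follows that $\sigma R_q=C_J$. Put
$$A=\exp(\lambda x)R_q,\qquad B=\sigma A=\exp(\bar\lambda x)C_J.$$
By Lemma 1, $\exp((\lambda-\bar\lambda)x)$ moves $q$ along $pq$ to a point outside $J$. Hence $A\cap B=0$. So $A$ and $B$ are the row and column of a nonincident point and hyperplane. We apply Section 4 to them, obtaining $W$, $W'$, $\mathfrak s$ and $\Phi$.

**The form.** Define a Hermitian form on $W$ by
$$f(te+b,\ t'e+b')=\bar t\,t'+g(\sigma b,b').$$
The map $\iota:w\mapsto f(w,\cdot)$ sends $e$ to $\varepsilon$ and $b$ to $-(\sigma b)^\vee$. It is therefore a conjugate-linear bijection $W\to W'$, and $f$ is nondegenerate.

The adjoint of $v\otimes\iota w$ with respect to $f$ is $w\otimes\iota v$. So $\rho:s\mapsto-s^*$ is a conjugate-linear involutive automorphism of $\mathfrak s$, and
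$$\rho\hat b=-e\otimes\iota b=\widehat{\sigma b}.$$
Applying $\rho$ again gives $\rho\hat a=\widehat{\sigma a}$. Thus $\Phi\rho=\sigma\Phi$ on $\hat A\cup\hat B$, and hence on all of $\mathfrak s$.

Let $\mathfrak u$ be the fixed algebra of $\rho$. We have $\Phi\mathfrak u\subseteq\mathfrak g$, $\ \mathfrak s=\mathfrak u\oplus\lambda\mathfrak u$ and $L=\mathfrak g\oplus\lambda\mathfrak g$. So $\Phi$ maps $\mathfrak u$ onto $\mathfrak g$, with kernel $\mathfrak u\cap Z(\mathfrak s)=Z(\mathfrak u)$.

To see that $\mathfrak u=\mathfrak{fsu}(W,f)$, we check that every skew-adjoint operator $s$ of finite rank lies in $W\otimes W'$. Write $s=\sum_i v_i\otimes\phi_i$ with the $v_i$ independent, and choose $w_j$ with $f(w_j,v_i)=\delta_{ij}$. Then
$$\phi_j=f(w_j,s\,\cdot)=-\iota(sw_j)\in W'.$$
Thus $\mathfrak g\cong\mathfrak{pfsu}(W,f)$.

Finally, $h=(\lambda-\bar\lambda)f$ is skew-Hermitian and defines the same Lie algebra. It is trace-valued, since $h(w,w)=\mu-\bar\mu$ for $\mu=\lambda f(w,w)$. By Section 5, $\dim W=\dim V$, so we can transport $h$ to $V$ by a $k$-linear bijection. ∎

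## Appendix. The field isomorphism in Theorem A cannot be prescribed

This example is not used in the proofs above.

Let $F=\mathbb Q(\sqrt2)\subset\mathbb R$, with nontrivial automorphism $\tau$. Let $V$ have basis $e_1,e_2,\dots$, and let $\Pi$ consist of the functionals $\phi$ for which the sequence $(\phi(e_n))$ is bounded. The algebra $S=\mathfrak{fsl}(V,\Pi)$ is the traceless part of $V\otimes\Pi$. It is a directed union of algebras $\mathfrak{sl}_n(F)$, so it is simple.

Its rank-one elements are pure and extremal, with $g(x,y)=-\operatorname{tr}(xy)$. Conversely, let $x$ be extremal. It commutes with some rank-one idempotent of $V\otimes\Pi$, so $x^2y-2xyx+yx^2\in Fx$ for all $y\in V\otimes\Pi$. Taking $y=v\otimes\phi$, for two independent $\phi$ with $\phi x=0$, gives $x^2=0$. Then $xv\otimes\phi x\in Fx$ for all $v$ and $\phi$, so $x$ has rank one. A linear space of operators of rank at most one has a common image or a common kernel. Hence $\Gamma(S)=\Gamma(V,\Pi)$.

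Let $L$ be $S$ with its scalar multiplication twisted by $\tau$. Then $L$ satisfies the hypotheses of Theorem A with $k=F$. We claim that *there is no $F$-linear isomorphism $L\to S$.*

Such an isomorphism would be a $\tau$-semilinear automorphism $\theta$ of $S$, and would satisfy $g(\theta x,\theta y)=\tau g(x,y)$. Rows are uncountable and columns are countable. So $\theta$ takes a nonincident row–column pair to another such pair. Every such pair has the form
$$A=v_0\otimes\{\phi\in\Pi:\phi(v_0)=0\},\qquad B=\ker\phi_0\otimes\phi_0,\qquad \phi_0(v_0)=1.$$
The linear map $te+v\otimes\phi_0\mapsto tv_0+v$ identifies the associated pair $(W,W')$ with $(V,\Pi)$. Thus $\theta$ yields a $\tau$-semilinear bijection $T:V\to V$ such that $\tau\circ\phi\circ T\in\Pi$ for all $\phi\in\Pi$.

The vectors $Te_n$ are independent. So we can choose $n_1,n_2,\dots$ such that the last nonzero coordinates of the vectors $Te_{n_j}$ occur at positions $m_1<m_2<\cdots$. Define $\phi(e_{m_j})=(\sqrt2-1)^{N_j}$, with positive integers $N_j$, and let $\phi$ vanish on the other basis vectors. Then $\phi\in\Pi$. Since $|\tau(\sqrt2-1)|>1$, we can choose the $N_j$ successively so that $|\tau\phi(Te_{n_j})|>j$. Then $\tau\circ\phi\circ T\notin\Pi$, a contradiction.

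## References

[B] R. Baer, *Linear Algebra and Projective Geometry*, Academic Press, 1952.

[CF] H. Cuypers and Y. Fleischmann, A geometric characterization of the classical Lie algebras, *J. Algebra* 502 (2018), 1–23; arXiv:1707.02084.

[CI] A. M. Cohen and G. Ivanyos, Root filtration spaces from Lie algebras and abstract root groups, *J. Algebra* 300 (2006), 433–454.

[CO] H. Cuypers and M. Oostendorp, A geometric characterization of the finitary special linear and unitary Lie algebras, arXiv preprint, May 2021.

[CRS] H. Cuypers, K. Roberts and S. Shpectorov, Recovering the Lie algebra from its extremal geometry, *J. Algebra* 441 (2015), 196–215; arXiv:1410.5937.

[DM] T. De Medts and J. Meulewaeter, $5\times5$-graded Lie algebras, cubic norm structures and quadrangular algebras, arXiv:2407.10672.

[P] A. Pasini, Embeddings and hyperplanes of the Lie incidence geometry $A_{n,\{1,n\}}(\mathbb F)$, arXiv:2306.17079.

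[R] K. Roberts, *Lie algebras and incidence geometry*, PhD thesis, University of Birmingham, 2012.
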